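\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,float,tikz}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\entry}[3]{\langle{#1}\,|\,{#2}\,|\,{#3}\rangle}
\newcommand{\pn}{{+}^{n}}

\begin{document}

\title{Jones diameter and adequate knots: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lee proved that the Jones diameter of a knot equals twice its
crossing number exactly when the knot is adequate. We give a short proof of
their theorem, in which the fusion calculus is replaced by a count of arrow
reversals in the six-vertex model of the Kauffman bracket.

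The same count gives the optimal form of the result: a non-adequate knot with
crossing number $c$ has Jones diameter at most $2c-2$.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$, write $c(K)$ for the crossing number and $J_K(n)$ for the $n$-th
colored Jones polynomial. If $d_+[J_K(n)]$ and $d_-[J_K(n)]$ are the highest and
lowest powers of the variable $t$ in $J_K(n)$, then the \emph{Jones diameter} of
$K$ is the largest cluster point of the normalized spans:
\[
jd_K:=\limsup_{n\to\infty}\ \frac{4d_+[J_K(n)]-4d_-[J_K(n)]}{n^2}.
\]
The purpose of this note is to give a short proof of the following result.

\begin{thm}\label{main}
If $K$ is an adequate knot, then $jd_K=2c(K)$. If $K$ is not adequate, then
\[
jd_K\leq 2c(K)-2.
\]
In particular, $jd_K\leq 2c(K)$ for all knots, and equality characterizes the
adequate ones.
\end{thm}

The last sentence is the main theorem of Kalfagianni and Lee
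\cite[Theorem 1.1]{KL}, and it answers a question of Garoufalidis \cite{Gar}.
The upper bound $2c(K)$, and the fact that adequate knots attain it, come from
the classical work on the Tait conjectures \cite{Kauffman,LT,Lickorish}. The
difficulty is to show that the degree for a non-adequate diagram falls short of
the classical bound by an amount \emph{quadratic} in $n$. A linear shortfall was
found by Lee \cite{LeeStable}. The quadratic one is proved in \cite{KL}, with a
coefficient that depends on the diagram. To our knowledge the uniform gap of $2$
in Theorem \ref{main} is new. It is best possible, and it widens the criterion
for minimal diagrams given in \cite{KL}; see Section \ref{s.app}.

The proof in \cite{KL} isolates a crossing at which adequacy fails and expands
its $n$-cable by the fusion and untwisting formulas. It then combines degree
estimates for skein elements containing Jones--Wenzl projectors, a vanishing
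lemma and a lemma on partitions from \cite{LeeNear}, and an analysis of through
strands as walks in the state graph. We keep the first step, the splitting of
the diagram into one crossing and its complementary tangle, and need none of the
others. Instead we cut the knot open next to that crossing and compute one
matrix entry of the cable. The cabled crossing then acts by a monomial, and no
further cancellation has to be found: every term of the state sum obeys the
desired bound.

Our tools are standard. The vertex model can be found in \cite{Turaev,KP}.
Cutting a knot open and fixing the label of the open strand is a familiar device
\cite{KM}, which Armond and Dasbach \cite{AD} used to study the extreme
coefficients of $J_K(n)$; see also \cite{LW}. What we add is the choice of the
cut and the count in Lemma \ref{l.swaps}. That lemma takes over the role played
in \cite{KL} by Lee's count of through strands \cite[Lemma 3.7]{LeeNear}.

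In Section \ref{s.bounds} we state the degree bounds for diagrams, Theorem
\ref{t.diagram}, and deduce Theorem \ref{main} from them. Section \ref{s.tools}
contains the background, including a proof of the classical adequate case. The
new argument is in Section \ref{s.proof}. Apart from the definition of $J_K(n)$,
the only facts we quote in the proof are two defining properties of the
Jones--Wenzl projector.

\section{Degree bounds and Jones diameter}\label{s.bounds}

\subsection{Bounds from a diagram}
Let $D$ be a knot diagram on $S^2$ with $c(D)$ crossings, of which $c_+(D)$ are
positive and $c_-(D)$ are negative. Its writhe is $\writhe(D)=c_+(D)-c_-(D)$.
Each crossing has the two resolutions shown in Figure \ref{f.res}, and a
\emph{Kauffman state} selects one of them at every crossing. The result is a
family of disjoint \emph{state circles}, together with one dashed segment for
each crossing. The \emph{all-$A$} and \emph{all-$B$ states} select the same
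resolution everywhere.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.9,thick]
\draw (0,0)--(1,1); \draw (1,0)--(.6,.4); \draw (.4,.6)--(0,1);
\node at (.5,-.45) {$X$};
\draw (3,0) .. controls (3.3,.5) .. (3,1);
\draw (4,0) .. controls (3.7,.5) .. (4,1);
\draw[densely dashed,thin] (3.23,.5)--(3.77,.5);
\node at (3.5,-.45) {$1_2$};
\draw (6,0) .. controls (6.5,.3) .. (7,0);
\draw (6,1) .. controls (6.5,.7) .. (7,1);
\draw[densely dashed,thin] (6.5,.23)--(6.5,.77);
\node at (6.5,-.45) {$e$};
\end{tikzpicture}
\caption{The crossing $X$, its $A$-resolution $1_2$ and its $B$-resolution $e$.}
\label{f.res}
\end{figure}

\begin{defn}[\cite{LT}]
The diagram $D$ is \emph{$A$-adequate} if each dashed segment of the all-$A$
state joins two different circles, and \emph{$B$-adequate} if the same is true
of the all-$B$ state. It is \emph{adequate} if both conditions hold. A knot has
one of these three properties if some diagram of it does.
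\end{defn}

The constants implied by $O(n)$ below depend only on the diagram.

\begin{thm}\label{t.diagram}
Let $D$ be a diagram of a knot $K$.
\begin{enumerate}[(a)]
\item If $D$ is $A$-adequate, then $-4d_-[J_K(n)]=2c_-(D)n^2+O(n)$. Otherwise,
\[-4d_-[J_K(n)]\leq (2c_-(D)-2)n^2+O(n).\]
\item If $D$ is $B$-adequate, then $4d_+[J_K(n)]=2c_+(D)n^2+O(n)$. Otherwise,
\[4d_+[J_K(n)]\leq (2c_+(D)-2)n^2+O(n).\]
\end{enumerate}
\end{thm}

This sharpens \cite[Theorem 2.4]{KL}. We postpone the proof to Section
\ref{s.proof} and first draw the consequences.

\subsection{Knots of maximal diameter}

\begin{proof}[Proof of Theorem \ref{main}]
Adding the two parts of Theorem \ref{t.diagram} gives $jd_K=2c(D)$ if $D$ is
adequate, and $jd_K\leq 2c(D)-2$ if it is not. Applied to a diagram with $c(K)$
crossings, this shows that $jd_K\leq 2c(K)$ always, and that $jd_K\leq 2c(K)-2$
if $K$ is not adequate. If $K$ has an adequate diagram $D$, then
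$jd_K=2c(D)\geq 2c(K)$, so equality holds.
\end{proof}

The one-sided statements of \cite[Theorem 2.5]{KL} follow in the same way. Let
$js_K$ and $js_K^*$ be the sets of \emph{Jones slopes}, that is, the cluster
points of $4n^{-2}d_+[J_K(n)]$ and of $4n^{-2}d_-[J_K(n)]$. Let $c_\pm(K)$ be
the least value of $c_\pm(D)$ among diagrams of $K$.

\begin{cor}\label{c.slopes}
If $K$ is $B$-adequate, then $js_K=\{2c_+(K)\}$, and otherwise all elements of
$js_K$ are at most $2c_+(K)-2$. If $K$ is $A$-adequate, then
$js^*_K=\{-2c_-(K)\}$, and otherwise all elements of $js^*_K$ are at least
$-2c_-(K)+2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t.diagram}(b) to a diagram that minimizes $c_+$. The elements
of $js_K$ are at most $2c_+(K)$, and at most $2c_+(K)-2$ if $K$ is not
$B$-adequate. If $K$ has a $B$-adequate diagram $D$, then the only element is
$2c_+(D)\geq 2c_+(K)$. The second assertion follows likewise from part (a).
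\end{proof}

\section{Skein theory preliminaries and tools}\label{s.tools}

\subsection{The colored Jones polynomial}
Tangle diagrams are drawn in a rectangle and read upward, and $SS'$ means $S$
placed on top of $S'$. A superscript $n$ on a diagram always denotes its
blackboard $n$-cable. We work over $\mathbb{C}(A)$, modulo the Kauffman bracket
relations
\begin{equation}\label{e.skein}
X=A\cdot 1_2+A^{-1}e,\qquad \bigcirc=\delta:=-A^2-A^{-2}.
\end{equation}
We write $\deg$ for the highest power of $A$ in a Laurent polynomial, with
$\deg 0=-\infty$.

Tangles with $n$ endpoints at the bottom and $n$ at the top span the
Temperley--Lieb algebra $TL_n$. It has a basis of crossingless matchings, one of
which is the identity $1_n$. The Jones--Wenzl projector $f_n\in TL_n$ has the
following properties \cite[Lemma 13.2]{Lickorish}:
\begin{enumerate}[(i)]
\item $uf_n=0$ for every crossingless matching $u\neq 1_n$;
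\item the closure of $f_n$ has bracket
$\Delta_n=(-1)^n(A^{2n+2}-A^{-2n-2})/(A^2-A^{-2})$.
\end{enumerate}
Let $\mathbf{D}^n$ be the cable $D^n$ with one copy of $f_n$ inserted. The
colored Jones polynomials are the nonzero Laurent polynomials in $t=A^{-4}$
given by
\[
J_K(n+1)=\bigl((-1)^nA^{n^2+2n}\bigr)^{-\writhe(D)}\langle\mathbf{D}^n\rangle .
\]

Cut $D$ at any point that is not a crossing. This gives a $(1,1)$-tangle $T$
whose closure is $D$, up to isotopy of $S^2$. Define
\[
\lambda_n:=\text{the coefficient of $1_n$ in } T^n\in TL_n .
\]
By (i) we have $T^nf_n=\lambda_nf_n$, and closing up gives
$\langle\mathbf{D}^n\rangle=\lambda_n\Delta_n$. Thus $\lambda_n$ does not depend
on where we cut. Since $\deg\Delta_n=2n$, we get
\begin{equation}\label{e.convert}
-4d_-[J_K(n+1)]=\deg\lambda_n-\writhe(D)\,n^2+O(n).
\end{equation}

\subsection{Adequate diagrams}
The cable $X^n$ is a braid made of $n^2$ copies of $X$. Its all-$A$ state
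consists of $2n$ vertical strands, with dashed segments between neighbors. Hence
for any diagram, \emph{the all-$A$ state of the cable is the cable of the
all-$A$ state}. The next lemma is the argument of Lickorish and Thistlethwaite
\cite{LT}, applied to $\lambda_n$.

\begin{lem}\label{l.adequate}
If $D$ is $A$-adequate and its all-$A$ state has $v$ circles, then
\[\deg\lambda_n=c(D)n^2+2(v-1)n.\]
\end{lem}

\begin{proof}
Consider a state of $D^n$ with $b$ $B$-resolutions and $k$ circles. It
contributes $A^{c(D)n^2-2b}\delta^{k-n}$ to $\lambda_n$ if its arcs in $T^n$
form $1_n$, and nothing otherwise. The all-$A$ state does contribute, and it has
$b=0$ and $k=vn$, which gives the stated degree.

Each dashed segment of this state joins either two different copies of one
circle of $D$ or, by adequacy, copies of two different circles. So changing one
resolution from $A$ to $B$ merges two circles, and each later change adds at
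most one circle. Thus $k\leq vn+b-2$ when $b\geq1$, and all other contributions
have smaller degree.
\end{proof}

\subsection{The six-vertex model}
Let $V$ be the vector space with basis $\ket{+},\ket{-}$. Words of length $k$ in
the letters $+,-$ index a basis of $V^{\otimes k}$. We write $\pn$ for the word
of $n$ plus signs. Assign linear maps to a cup and a cap by
\[
\cup=A\ket{{+}{-}}-A^{-1}\ket{{-}{+}},\qquad
\cap\ket{{+}{-}}=-A,\quad \cap\ket{{-}{+}}=A^{-1},\quad
\cap\ket{{+}{+}}=\cap\ket{{-}{-}}=0.
\]
Both zigzags give the identity of $V$, and a circle gives $\delta$. So every
crossingless diagram defines a linear map, from its bottom endpoints to its top
endpoints, that is invariant under planar isotopy. Extend this to all tangle
diagrams by \eqref{e.skein}. For the crossing we find
\begin{equation}\label{e.R}
\begin{aligned}
X\ket{{+}{+}}&=A\ket{{+}{+}},&\qquad
X\ket{{-}{-}}&=A\ket{{-}{-}},\\
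X\ket{{+}{-}}&=A^{-1}\ket{{-}{+}},&\qquad
X\ket{{-}{+}}&=A^{-1}\ket{{+}{-}}+(A-A^{-3})\ket{{-}{+}}.
\end{aligned}
\end{equation}
We denote the coefficient of $\ket{u'}$ in $S\ket{u}$ by $\entry{u'}{S}{u}$.
Every matching other than $1_n$ joins two adjacent bottom points, and so kills
$\ket{\pn}$. Therefore
\begin{equation}\label{e.entry}
\lambda_n=\entry{\pn}{T^n}{\pn}.
\end{equation}

Call a tangle diagram \emph{upright} if it is a stack of slices, each consisting
of vertical strands and a single cup, cap or copy of $X$. Any diagram can be
made upright by a planar isotopy, since we may rotate each crossing until it
looks like $X$. Cables of upright diagrams are upright.

Divide an upright diagram into edges at its crossings, cups and caps. By matrix
multiplication, a matrix entry is a sum over the \emph{labelings} of the edges
by $+$ and $-$ that have the prescribed words at the bottom and top. The
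\emph{weight} of a labeling is the product of the local entries, and we consider
only labelings of nonzero weight. Draw $+$ as an upward arrow and $-$ as a
downward arrow. The arrows pass coherently through each cup and cap, and each
cup or cap contributes a factor of degree at most $1$. By \eqref{e.R}, the
crossings are of two kinds.
\begin{itemize}
\item The top labels equal the bottom labels. The factor has degree $1$, and the
arrows pass coherently along both arcs of the $A$-resolution.
\item Two different labels trade places. We call this a \emph{swap}. The factor
is $A^{-1}$. On one arc of the $A$-resolution the arrows meet head to head, at a
\emph{sink}, and on the other they meet tail to tail, at a \emph{source}.
\end{itemize}
Consequently, if $S$ is upright with $c(S)$ crossings and a total of $\mu$ cups
and caps, then a labeling of $S^n$ with $s$ swaps satisfies
\begin{equation}\label{e.weight}
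\deg(\text{weight})\leq c(S)n^2-2s+\mu n .
\end{equation}

\section{Sharp bounds on the quadratic growth of the degree}\label{s.proof}

The following estimate is the heart of the paper.

\begin{thm}\label{t.drop}
If the knot diagram $D$ is not $A$-adequate, then
\[\deg\lambda_n\leq (c(D)-2)n^2+O(n).\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{t.diagram}, assuming Theorem \ref{t.drop}]
Since $c(D)-\writhe(D)=2c_-(D)$, part (a) follows by substituting Lemma
\ref{l.adequate} or Theorem \ref{t.drop} into \eqref{e.convert}. The shift from
$n+1$ to $n$ affects only the $O(n)$ term. Part (b) is part (a) for the mirror
image, because mirroring exchanges $A$- and $B$-resolutions, $c_+$ and $c_-$,
and $t$ and $t^{-1}$.
\end{proof}

\subsection{Counting swaps}

\begin{lem}\label{l.swaps}
Let $S$ be an upright $(2,2)$-tangle whose all-$A$ state consists of $e$ and
some circles. Let $w=w_1\cdots w_n$ be a word with $m$ plus signs. Then every
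labeling of $S^n$ that reads $w\,\pn$ at the bottom and $\pn w$ at the top has
at least $mn$ swaps.
\end{lem}

\begin{proof}
The all-$A$ state of $S^n$ consists of $n$ nested arcs with ends at the bottom,
$n$ nested arcs with ends at the top, and circles. Number the arcs
$\alpha_1,\dots,\alpha_{2n}$ from bottom to top, as in Figure \ref{f.cut}. They
cut the rectangle into regions $U_0,\dots,U_{2n}$, with $\alpha_j$ between
$U_{j-1}$ and $U_j$. Assign \emph{level} $j$ to $\alpha_j$ and to every circle
in $U_j$. A dashed segment stays within one region, so the levels of its two
ends differ by at most $1$.

Take a labeling with $s$ swaps, and put
\[
\Phi=\sum_{\text{sinks}}\text{level}\ -\sum_{\text{sources}}\text{level}.
\]
The sink and the source of a swap lie at the two ends of its dashed segment.
Hence $|\Phi|\leq s$.

Now compute $\Phi$ one component at a time. Along each component of the all-$A$
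state, sinks and sources alternate. So a circle contributes $0$. The arc
$\alpha_j$ contributes $j$ if the arrows at both of its ends point into the
rectangle, $-j$ if both point out, and $0$ otherwise. The letter $w_i$ labels
one end of the bottom arc $\alpha_{n+1-i}$ and one end of the top arc
$\alpha_{2n+1-i}$, and the other ends of these two arcs are labeled $+$. If
$w_i$ is a minus sign, both arcs contribute $0$. If it is a plus sign, together
they contribute $(n+1-i)-(2n+1-i)=-n$. Thus $\Phi=-mn$, and $s\geq mn$.
\end{proof}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.85,thick]
\begin{scope}[yshift=.5cm]
\draw (0,-.6)--(0,0)--(1,1)--(1,1.6);
\draw (1,0)--(.6,.4); \draw (.4,.6)--(0,1)--(0,1.6);
\draw (-.3,1.6) rectangle (1.3,2.5); \node at (.5,2.05) {$S$};
\draw (0,2.5)--(0,3.6);
\draw (1,2.5)--(1,3) arc (180:0:.5) -- (2,0) arc (0:-180:.5);
\node[left] at (0,-.1) {$\pn$};  \node[right] at (1,0) {$w$};
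\node[left] at (0,1.25) {$w$};   \node[right] at (1,1.25) {$\pn$};
\node[left] at (0,2.9) {$\pn$};  \node[right] at (1,2.85) {$w$};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[thin] (0,0) rectangle (5,4);
\draw (2,0) arc (180:0:.5);   \draw (1,0) arc (180:0:1.5);
\draw (2,4) arc (180:360:.5); \draw (1,4) arc (180:360:1.5);
\node at (2.5,.78) {$\alpha_1$}; \node at (4,1.2) {$\alpha_2$};
\node at (4,2.8) {$\alpha_3$};   \node at (2.5,3.22) {$\alpha_4$};
\node[below] at (1,0) {$w_1$}; \node[below] at (2,0) {$w_2$};
\node[below] at (3,0) {$+$};   \node[below] at (4,0) {$+$};
\node[above] at (1,4) {$+$};   \node[above] at (2,4) {$+$};
\node[above] at (3,4) {$w_1$}; \node[above] at (4,4) {$w_2$};
\end{scope}
\end{tikzpicture}
\caption{Left: the tangle $T$, with the words carried by its $n$-cable. Right:
the arcs of the all-$A$ state of $S^n$ for $n=2$; circles are omitted.}
\label{f.cut}
\end{figure}

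\subsection{Proof of Theorem \ref{t.drop}}
The plan is to cut $D$ just below a crossing at which adequacy fails. In the
cable, the plus signs entering at the cut go straight through that crossing and
meet a word $w$. Each minus sign of $w$ lowers the degree by $2n$ at the
crossing itself. By Lemma \ref{l.swaps}, each plus sign of $w$ lowers it by $2n$
in the rest of the diagram. The total loss is $2n^2$, whatever $w$ is.

\begin{proof}
Choose a crossing whose dashed segment in the all-$A$ state has both ends on one
circle. The complement in $S^2$ of a small disk around it contains a
$(2,2)$-tangle $S$ with $c(D)-1$ crossings. After an isotopy of $S^2$, the
diagram $D$ is the closure of $SX$, where $X$ is the chosen crossing and $S$ is
upright. Let $\mu$ be the number of cups and caps of $S$. The two arcs of the
all-$A$ state of $S$ form either $1_2$ or $e$. If they formed $1_2$, the dashed
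segment of $X$ would join two different circles. So they form $e$, and Lemma
\ref{l.swaps} applies to $S$.

Let $T$ be obtained from $SX$ by closing only the right-hand strand, as in
Figure \ref{f.cut}. In $T^n$, the cup and cap of each of the $n$ closing strands
force the same letter at its two ends. Together they contribute $-A^{2}$ if that
letter is $+$, and $-A^{-2}$ if it is $-$. So \eqref{e.entry} becomes
\[
\lambda_n=(-1)^n\sum_{w}A^{4m-2n}\,\entry{\pn w}{S^nX^n}{\pn w},
\]
where $w$ runs over the words of length $n$, and $m=m(w)$ is the number of plus
signs in $w$.

The braid $X^n$ carries the $n$ left strands, one after another, across the $n$
right strands. By the left column of \eqref{e.R}, a plus sign passes any letter
on its right without changing it. It picks up a factor $A$ from a plus sign and
$A^{-1}$ from a minus sign. Hence
\[
X^n\ket{\pn w}=A^{n(2m-n)}\ket{w\,\pn}.
\]
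On the other hand, Lemma \ref{l.swaps} and \eqref{e.weight} give
\[
\deg\,\entry{\pn w}{S^n}{w\,\pn}\leq (c(D)-1)n^2-2mn+\mu n .
\]
As $4m-2n\leq 2n$, the term of $\lambda_n$ indexed by $w$ has degree at most
\[
2n+n(2m-n)+(c(D)-1)n^2-2mn+\mu n=(c(D)-2)n^2+(\mu+2)n.
\]
This bound is independent of $w$, so it holds for $\lambda_n$.
\end{proof}

\section{Applications to crossing numbers}\label{s.app}

Kalfagianni and Lee showed that a diagram $D$ of a non-adequate knot is minimal
if $jd_K=2c(D)-2$ \cite[Corollary 5.1]{KL}. This criterion determines the
crossing numbers of certain Whitehead doubles \cite{KL} and $2$-cables
\cite{KMc}. Theorem \ref{main} lets us replace the equality by an inequality.

\begin{cor}
Let $D$ be a diagram of a non-adequate knot $K$. If $jd_K>2c(D)-4$, then
$c(K)=c(D)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $c(K)\geq \frac12 jd_K+1>c(D)-1$.
\end{proof}

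If $jd_K$ is not an even integer, then $K$ is non-adequate by Theorem
\ref{main}, and only the inequality needs to be checked.

\begin{remark}
The constant $2$ in Theorem \ref{main}, and hence in Theorem \ref{t.diagram},
cannot be increased. Let $W$ be an untwisted Whitehead double of a nontrivial
knot $K$ that has an adequate diagram of writhe zero. It is shown in
\cite[Section 5]{KL} that $jd_W=8c(K)+2$ and $c(W)=4c(K)+2$. Thus
$jd_W=2c(W)-2$ for infinitely many knots $W$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} C.~Armond and O.~T. Dasbach,
\emph{Rogers--Ramanujan type identities and the head and tail of the colored
Jones polynomial}, arXiv:1106.3948.

\bibitem{Gar} S.~Garoufalidis,
\emph{The Jones slopes of a knot}, Quantum Topol. \textbf{2} (2011), 43--69.

\bibitem{KL} E.~Kalfagianni and C.~R.~S. Lee,
\emph{Jones diameter and crossing number of knots}, Adv. Math. \textbf{417}
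(2023), 108937; arXiv:2108.12391.

\bibitem{KMc} E.~Kalfagianni and R.~McConkey,
\emph{Crossing numbers of cable knots}, arXiv:2309.03814.

\bibitem{Kauffman} L.~H. Kauffman,
\emph{State models and the Jones polynomial}, Topology \textbf{26} (1987),
395--407.

\bibitem{KP} L.~H. Kauffman,
\emph{Knots and Physics}, World Scientific, 1991.

\bibitem{KM} R.~Kirby and P.~Melvin,
\emph{The $3$-manifold invariants of Witten and Reshetikhin--Turaev for
$\mathrm{sl}(2,\mathbb{C})$}, Invent. Math. \textbf{105} (1991), 473--545.

\bibitem{LeeStable} C.~R.~S. Lee,
\emph{Stability properties of the colored Jones polynomial}, arXiv:1409.4457.

\bibitem{LeeNear} C.~R.~S. Lee,
\emph{Jones slopes and coarse volume of near-alternating links}, Comm. Anal.
Geom. \textbf{30} (2022), 891--948.

\bibitem{Lickorish} W.~B.~R. Lickorish,
\emph{An Introduction to Knot Theory}, Graduate Texts in Mathematics 175,
Springer, 1997.

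\bibitem{LT} W.~B.~R. Lickorish and M.~B. Thistlethwaite,
\emph{Some links with non-trivial polynomials and their crossing-numbers},
Comment. Math. Helv. \textbf{63} (1988), 527--539.

\bibitem{LW} X.-S. Lin and Z.~Wang,
\emph{Random walk on knot diagrams, colored Jones polynomial and Ihara--Selberg
zeta function}, arXiv:math/9812039.

\bibitem{Turaev} V.~G. Turaev,
\emph{The Yang--Baxter equation and invariants of links}, Invent. Math.
\textbf{92} (1988), 527--553.

\end{thebibliography}

\end{document}
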